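\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\NC}{\widehat{NC}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\braid}{\mathsf{braid}}
\newcommand{\rings}{\mathsf{rings}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\Krew}{\mathsf{Krew}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\br}[1]{\langle #1\rangle}

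\title{Noncrossing partitions of a marked orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F36, 05E16, 57K20}

\begin{document}

\begin{abstract}
Brestensky and Reading proved that the noncrossing partitions of an annulus form an interval in the extended affine symmetric group, and they gave a companion result for a disk with two orbifold points.
We extend both theorems to every compact oriented surface with boundary, with any number of orbifold points of any orders.
The group is built from the wreath product of the orbifold fundamental group with a symmetric group, and is generated by reflections, loops, and pairs of pants.
The interval is always a lattice, so it defines a quasi-Garside group.
We show that this group contains the kernel of the Abel--Jacobi map on the surface braid group.
This extends to all genera the McCammond--Sulway embedding of the Artin groups of affine type~A.
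\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
The noncrossing partitions of a disk can be defined by pictures or, by a theorem of Biane~\cite{Biane}, as the interval $[1,c]_T$ below a long cycle in the absolute order on the symmetric group.
The pictures show that this poset is a lattice, and the group turns the lattice into a Garside structure on the braid group~\cite{Bessis}.

Brestensky and Reading~\cite{BR} established the same correspondence for the annulus.
They showed that reading the boundaries of blocks is an isomorphism from the noncrossing partitions of an annulus to an interval $[1,c]_{T\cup L}$ in $\Z\wr S_n$, where $T$ consists of reflections and $L$ consists of loops.
The partitions with no dangling annular block correspond to the interval $[1,c]_T$ in the Coxeter group of type~$\widetilde A_{n-1}$.
They also modeled $[1,c]_T$ in type~$\widetilde C$ on a disk with two orbifold points of order~$2$.
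The interval $[1,c]_{T\cup L}$ realizes the lattice that McCammond and Sulway~\cite{McSul} used to embed the Artin group of type~$\widetilde A_{n-1}$ in a quasi-Garside group.

Reading~\cite{surfnc} defined a lattice of noncrossing partitions on every marked surface, but, as noted in the introduction to~\cite{BR}, that generalization has no algebraic counterpart.
Here we supply one.
We allow any genus, any positive number of boundary components, and any finite set of orbifold points.

The natural replacement for $\Z\wr S_n$ is $\Gamma\wr S_n$, where $\Gamma$ is the orbifold fundamental group, and the natural replacement for the Coxeter element moves each marked point one step along the boundary.
Two difficulties appear that are absent in the annulus.
The wreath product does not detect the closed curves, or \emph{rings}, in the boundary of a block, and the complement of a partition can have components with no marked points.
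We therefore record rings in an abelian group, allow blocks with no marked points, and add to the reflections and loops a third set $P$ of generators, indexed by pairs of pants.
In the annulus, none of these changes has any effect.

Our main result, Theorem~\ref{isom}, is that \emph{for every marked orbifold, the lattice of noncrossing partitions is isomorphic to the interval $[1,c]_{T\cup L\cup P}$.}
Theorem~\ref{isom T} determines the smaller interval $[1,c]_T$.
In genus zero it consists of the partitions without rings, and in positive genus there is one more condition.
The isomorphism theorems of~\cite{BR} in types $\widetilde A$ and $\widetilde C$ are special cases.
The argument in~\cite{BR} bounds word length by counting cycles, and that bound is at most $n$, whereas the length of $c$ grows with the genus.
Instead we turn a word for $c$ into a map of surfaces of degree one, and show that a shortest word gives a homeomorphism.

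We then extend the application to Artin groups.
The Artin group of type $\widetilde A_{n-1}$ consists of the braids in the annulus whose strands add up to zero in homology.
The same condition defines a subgroup $K$ of the braid group of any surface.
Theorem~\ref{embed} says that \emph{$K$ always embeds in the quasi-Garside group defined by $[1,c]_{T\cup L\cup P}$.}
We do not decide whether the entire braid group of a surface of positive genus embeds in a quasi-Garside group, but we show that our embedding cannot be extended to it when $n\ge2$ (Remark~\ref{sharp}).

\begin{remark}[Relationship to other work]
We have drawn on several sources in addition to \cite{BR,McSul,surfnc}.
\begin{itemize}
\item
Bessis~\cite{BessisFree} described $[1,c]_T$ for a disk with one marked point whose orbifold points all have order $2$ or all have order $\infty$.
Our proof of the lattice property follows his use of geodesics, which he credits to S.~J.~Lee.
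A related lattice of subsurfaces appears in~\cite{BKMM}.
\item
Chang, Haiden and Schroll~\cite{CHS}, building on~\cite{CS}, relate dissections of marked surfaces to branched covers of the disk and to sequences of transpositions.
Our band surfaces extend this construction.
The exceptional role of surfaces with positive genus and one marked point is already visible in their work.
\item
Solving equations in free groups by means of surfaces is an idea of Culler~\cite{Culler}, and the properties of degree-one maps that we use are classical.
\item
Dougherty and McCammond~\cite{DM} read noncrossing partitions from the argument of a complex polynomial.
Section~\ref{braid sec} uses a smooth substitute for the argument.
\item
The groups $K$ have been studied in connection with quadratic differentials and spherical twists~\cite{BMQS,Qiu,QZ}.
We do not use the presentations found there.
\item
Reading~\cite{affncD} models types $\widetilde B$ and $\widetilde D$ using double points, which we do not consider.
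\end{itemize}
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{back sec} collects what we need about intervals and orbifolds.
Section~\ref{nc sec} defines the group and the lattice and proves the two isomorphism theorems.
Section~\ref{braid sec} proves the embedding theorem.

\section{Background}\label{back sec}

\subsection{Intervals and interval groups}\label{interval sec}
Let $G$ be a group with a generating set $R$ that is closed under inversion and conjugation, and let $\ell_R$ be word length.
Set $u\le_Rv$ if $\ell_R(v)=\ell_R(u)+\ell_R(u^{-1}v)$, and for $c\in G$ let $[1,c]_R$ be the poset of elements $u\le_Rc$.
The \newword{interval group} has a generator $\underline u$ for each $u\in[1,c]_R$ and a relation $\underline u\cdot\underline{u^{-1}v}=\underline v$ whenever $u\le_Rv\le_Rc$.
A \newword{quasi-Garside group} satisfies the axioms for a Garside group, except that the Garside element may have infinitely many divisors.
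The following is \cite[Theorem~0.5.2]{Bessis}, in the form given in \cite[Section~2]{McSul}.

\begin{theorem}\label{garside}
If $[1,c]_R$ is a lattice, then its interval group is quasi-Garside, with Garside element $\underline c$ and lattice of simple elements $[1,c]_R$.
\end{theorem}

\subsection{Marked orbifolds}\label{orb sec}
A \newword{marked orbifold} consists of
\begin{itemize}
\item a compact connected oriented surface $S$ with nonempty boundary,
\item a set $M$ of $n$ \newword{marked points} on $\partial S$, at least one on each component, and
\item a finite set $O$ of interior \newword{orbifold points}, each point $p\in O$ having an order $m_p\in\{2,3,\ldots,\infty\}$.
\end{itemize}
Points of infinite order play the role of the unmarked boundary components in~\cite{surfnc}.
We fix a marked orbifold throughout the paper.
For $Y\subseteq S$, put $Y^\circ=Y\setminus O$.
Isotopies fix $\partial S\cup O$ unless we say otherwise, and the boundary of a surface is oriented with the surface on its left.

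Remove a small open disk around each $p\in O$ to obtain a surface $S_0$.
The resulting circle $\mu_p$ of $\partial S_0$ is the \newword{meridian} of $p$.
Form a space $X$ by attaching a $2$-cell to $S_0$ along $\mu_p^{m_p}$ whenever $m_p$ is finite.
The \newword{orbifold fundamental group} $\Gamma=\pi_1(X)$ is a free product of finitely many cyclic groups.
Let $\Pi$ be the fundamental groupoid of $X$ on the base set~$M$, with paths composed from left to right.
We regard curves in $S^\circ$ as curves in $X$ by pushing them into $S_0$, and we call two closed curves \newword{conjugate} if they are freely homotopic in~$X$.
For $i\in M$, let $c_i\in\Pi$ be the path along $\partial S$ from $i$ to the next marked point.

A simple closed curve in the interior of $S^\circ$ is \newword{trivial} if it bounds a disk in $S$ containing at most one orbifold point.
Otherwise it is a \newword{ring}.
A ring may be parallel to $\partial S$.
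By van Kampen's theorem, rings have infinite order in $\Gamma$.
We freely use standard facts about curves on surfaces, as in \cite[Chapter~1]{FM}.
The next lemma transfers one of them to orbifolds.

\begin{lemma}\label{isotopy}\quad
\begin{enumerate}[\quad\rm\bf1.]
\item
A simple closed curve that is conjugate to a ring is isotopic to that ring in~$S^\circ$, as an unoriented curve.
\item
Two simple arcs in $S^\circ$ that join the same two distinct points of $\partial S$ and are homotopic in $X$ relative to their endpoints are isotopic in $S^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the curves $\alpha$ and $\alpha'$, and isotope them to have as few crossings as possible.
Delete the points of infinite order.
Since $\Gamma$ is virtually free, there is a finite regular orbifold cover that is a surface.
There, every component of the preimage of $\alpha'$ is homotopic to a component of the preimage of $\alpha$, and no closed component is contractible.

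If $\alpha$ and $\alpha'$ cross, then the two preimages bound a bigon, possibly with a vertex at a common endpoint.
Take an innermost one.
A deck transformation that preserves it preserves the orientation and each of its two sides, so it is the identity.
The bigon therefore projects to a bigon containing no orbifold point, contrary to minimality.

Thus the preimages do not cross, and some component of their complement is a disk or annulus with one side over $\alpha$ and the other over $\alpha'$.
Its stabilizer preserves each side, so it is trivial for a disk and acts freely for an annulus.
The quotient is a disk or annulus between $\alpha$ and $\alpha'$ containing no orbifold point.
\end{proof}

We also need the Dehn--Nielsen theorem for orbifolds.
For nonelementary Fuchsian groups it is the Fenchel--Nielsen isomorphism theorem; see \cite{MH,Marden}.
In the remaining cases $\Gamma$ is cyclic or infinite dihedral, and every automorphism satisfying the hypothesis is inner.

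\begin{theorem}\label{DN}
An automorphism of $\Gamma$ that fixes the conjugacy class of each oriented component of $\partial S_0$ is induced, up to an inner automorphism, by a homeomorphism of $S$ fixing $\partial S\cup O$ pointwise.
\end{theorem}

\begin{corollary}\label{DN groupoid}
Let $\phi$ be a surjective endomorphism of $\Pi$ that fixes each object, each path $c_i$, and the conjugacy class of each meridian.
Then $\phi$ is induced by a homeomorphism of $S$ fixing $\partial S\cup O$ pointwise.
\end{corollary}
\begin{proof}
The group $\Gamma$ is finitely generated and residually finite, hence Hopfian, so $\phi$ is an automorphism.
By Theorem~\ref{DN}, we may assume that there are loops $k_i$ at the marked points such that $\phi(q)=k_i^{-1}qk_{i'}$ for every path $q$ from $i$ to $i'$.
The loop $\partial_i$ around the boundary circle at $i$ is fixed by $\phi$, so it commutes with $k_i$.
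A boundary loop generates its own centralizer, so $k_i$ is a power of $\partial_i$.
Because $\phi$ fixes the paths $c_i$, a single exponent serves for all points on one boundary circle.
Thus $\phi$ is induced by a product of Dehn twists parallel to $\partial S$.
\end{proof}

\section{Noncrossing partitions and intervals}\label{nc sec}

\subsection{A wreath product and its generators}\label{group sec}
Let $W$ be the set of families $w=(w_i)_{i\in M}$ in which $w_i\in\Pi$ is a path from $i$ to a point $w(i)$ and $i\mapsto w(i)$ is a permutation of $M$.
With the product $(vw)_i=v_i\,w_{v(i)}$, this is a group isomorphic to $\Gamma\wr S_n$.
Our \newword{Coxeter element} is $c=(c_i)_{i\in M}$.

Let $\Lambda$ be the abelian group with a generator $\br\gamma$ for each conjugacy class represented by an oriented ring $\gamma$, subject to the relations $\br{\gamma^{-1}}=-\br\gamma$.
By Lemma~\ref{isotopy}, it is a direct sum of nontrivial cyclic groups, one for each isotopy class of unoriented rings.
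The summand has order $2$ if $\gamma$ is conjugate to $\gamma^{-1}$ and is infinite otherwise.
We identify $W$ with $W\times\{0\}\subseteq W\times\Lambda$.

For a path $q$ from $i$ to $i'\ne i$, let $\tau(q)\in W$ have entry $q$ at $i$, entry $q^{-1}$ at $i'$, and constant paths elsewhere.
For a loop $\gamma$ at $i$, let $\lambda(\gamma)\in W$ have entry $\gamma$ at $i$ and constant paths elsewhere.
A \newword{pair of pants} is a connected subsurface $Y$ of genus zero, bounded by rings, with $\chi(Y^\circ)=-1$.
Write $\br{\partial Y}\in\Lambda$ for the sum of its boundary rings.
We define three subsets of $W\times\Lambda$.
\begin{itemize}
\item
The set $T$ of \newword{reflections} consists of all $\tau(q)$, and of all $\lambda(\gamma)$ with $\gamma\neq1$ conjugate to a power of a meridian.
\item
The set $L$ of \newword{loops} consists of all $(\lambda(\gamma),-\br\gamma)$ with $\gamma$ conjugate to a ring.
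\item
The set $P$ consists of all $(1,\pm\br{\partial Y})$ with $Y$ a pair of pants.
\end{itemize}
The set $R=T\cup L\cup P$ is closed under inversion and conjugation.
Let $G$ be the group that it generates.

\begin{example}\label{annulus ex}
For an annulus without orbifold points, $\Gamma\cong\Lambda\cong\Z$ and $P$ is empty.
The $\Lambda$-coordinate of an element of $G$ is minus the total winding number of its $W$-coordinate, so $G\cong W\cong\Z\wr S_n$.
Acting on the lifts of the marked points to the universal cover, $G$ becomes the group of periodic permutations in~\cite{BR}, with the same $c$, $T$ and $L$.
(Permutations are multiplied in the opposite order in~\cite{BR}.
This does not change the intervals, because the generating sets are closed under conjugation.)

For a disk with zero, one or two orbifold points of order $2$, the group $W$ is the Coxeter group of type $A_{n-1}$, $B_n$ or $\widetilde C_n$.
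The set $T$ is its set of reflections and $c$ is a Coxeter element.
\end{example}

\subsection{Noncrossing partitions of a marked orbifold}\label{region sec}
Fix an orientation-preserving smooth covering $\vartheta:\partial S\to\R/\Z$ with $\vartheta^{-1}(0)=M$.
For $t\in\R$, put $M_t=\vartheta^{-1}(t)$.

Suppose $s<t<s+1$.
A \newword{region over $[s,t]$} is a compact, piecewise smooth, possibly disconnected subsurface $U\subseteq S$ such that $U\cap\partial S=\vartheta^{-1}([s,t])$ and $\partial U$ misses~$O$.
The components of $U$ are its \newword{blocks}, and the $n$ intervals of $U\cap\partial S$ are its \newword{feet}.
The rest of $\partial U$ is the \newword{frontier}.
It consists of some circles and $n$ disjoint arcs running from $M_t$ to $M_s$.
A region over $[0,\frac12]$ is \newword{standard}, and each of its feet contains one marked point.
We make any region standard by sliding its feet along $\partial S$, moving $[s,t]$ linearly to $[0,\frac12]$.

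Let $B$ be the \newword{surface braid group}, the fundamental group of the space of $n$-element subsets of $S^\circ$, based at $M$.
Recording the class of each strand is a homomorphism $B\to W$.
Let $\kappa_t$ be the path of subsets $M_r$ as $r$ goes from $0$ to $t$.
For a region $U$ over $[s,t]$, let $\braid(U)\in B$ be the loop that follows $\kappa_t$, then the $n$ frontier arcs simultaneously, and then $\kappa_s^{-1}$.
Let $\rings(U)\in\Lambda$ be the sum of the rings in the frontier.
Define
\[
\perm(U)=\bigl(\text{image of $\braid(U)$ in $W$},\ \rings(U)\bigr),
\qquad
\rank(U)=n-\chi(U^\circ).
\]
All of these are unchanged by isotopy and by sliding the feet.

A \newword{noncrossing partition} is an isotopy class of standard regions whose frontier contains no trivial circle and no two isotopic rings.
Give $S^\circ$ a complete hyperbolic metric with cusps at $O$ and strictly convex boundary.
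Each noncrossing partition has a unique representative with geodesic frontier, and we identify it with this representative.
Let $\NC$ be the set of noncrossing partitions, ordered by inclusion.
Its least element $\hat0$ has a frontier arc parallel to each foot, and its greatest element $\hat1$ has a frontier arc parallel to each gap between feet.
Thus $\perm(\hat0)=1$, $\perm(\hat1)=c$, and $\rank(\hat1)$ is
\[N=n-\chi(S^\circ).\]

Every region $U$ has a \newword{reduction} $\red(U)\in\NC$, obtained in two steps after making $U$ standard.
First, for each outermost trivial circle in the frontier, we add the enclosed disk to $U$ or remove it from $U$, according to whether the points just outside the circle lie in $U$.
This erases exactly the trivial circles.
Second, while the frontier contains isotopic rings, we erase an adjacent pair by adding or removing the annulus between them.
The closed geodesics in the frontier of $\red(U)$ are those isotopic to an odd number of frontier circles of $U$, so the result is independent of choices.

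The first step can be applied to several regions at once, provided that each frontier circle is equal to or disjoint from every other frontier component.
It then preserves inclusions and unions.

\begin{lemma}\label{red}\quad
\begin{enumerate}[\quad\rm\bf1.]
\item
Reduction preserves $\braid$ and $\perm$.
It preserves $\rank$ if the frontier has no trivial circles.
\item
If $U\subseteq V$ are standard regions, then $\red(U)\subseteq\red(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjacent isotopic rings in a frontier have opposite orientations, and an annulus has Euler characteristic zero.
This gives the first assertion.

For the second, shrink $U$ slightly so that the frontiers meet only on $\partial S$, and erase the trivial circles from both regions at once.
The remaining frontier curves do not cross.
Therefore a single isotopy carries each of them to a curve running parallel to its geodesic representative, inside an arbitrarily thin neighborhood of that geodesic.
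Outside these neighborhoods, $U$ now agrees with $\red(U)$ and $V$ agrees with $\red(V)$, because membership in a region is determined by the parity of the number of frontier crossings on a path from a foot.
Letting the neighborhoods shrink, we obtain $\red(U)\subseteq\red(V)$.
\end{proof}

\begin{proposition}\label{lattice}
The poset $\NC$ is a lattice.
\end{proposition}
\begin{proof}
Let $U,V\in\NC$.
Two of their frontier geodesics either coincide or meet only in transverse crossings and common endpoints.
Hence $U\cup V$ and the closure $I$ of the interior of $U\cap V$ are standard regions.
By Lemma~\ref{red}, $\red(I)$ is a lower bound for $U$ and $V$.
Every lower bound is contained in $I$, and so is contained in $\red(I)$ by the same lemma.
Thus $\red(I)$ is the meet.
In the same way, $\red(U\cup V)$ is the join.
\end{proof}

\begin{proposition}\label{difference}
For $U\le V$ in $\NC$, there is a noncrossing partition $V/U$ with
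\begin{gather*}
\braid(V)=\braid(U)\,\braid(V/U),\qquad\perm(V)=\perm(U)\,\perm(V/U),\\
\rank(V)=\rank(U)+\rank(V/U).
\end{gather*}
\end{proposition}
\begin{proof}
Thicken $V$ to a region $V'$ over $[-\varepsilon,\frac12+\varepsilon]$ whose frontier misses $U$.
The closure of $V'\setminus U$ meets $\partial S$ over $[-\varepsilon,0]$ and over $[\frac12,\frac12+\varepsilon]$.
Push it off $\partial S$ along the latter intervals, to get a region $D$ over $[-\varepsilon,0]$.

Each frontier arc of $D$ runs backward along an arc of $U$ and then forward along an arc of $V'$, so $\braid(D)=\braid(U)^{-1}\braid(V)$.
The frontier circles of $D$ are the rings of $V'$ and the reversed rings of $U$, so $\rings(D)=\rings(V)-\rings(U)$.
Finally, $V'$ is obtained by gluing $U$ to a copy of $D$ along $n$ arcs and some circles, so $\chi(V^\circ)=\chi(U^\circ)+\chi(D^\circ)-n$.
By Lemma~\ref{red}, we can take $V/U=\red(D)$.
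\end{proof}

The \newword{Kreweras complement} of $U$ is $\Krew(U)=\hat1/U$.
Its blocks are the components of the complement of $U$, with their feet slid into standard position.

\begin{remark}\label{compare}
The noncrossing partitions of \cite{BR,surfnc} become regions when their degenerate blocks are thickened.
By Lemma~\ref{red}, Reading's lattice~\cite{surfnc} is then the subposet of $\NC$ in which every block has a foot.
A block $E$ with no foot has $\chi(E^\circ)<0$, so none occurs in the annulus, where $\NC$ is the lattice of~\cite{BR}.

In general, Reading's lattice already forces the generators in $P$ upon us.
Given a pair of pants $Y$, take a region $U$ disjoint from $Y$ that differs from $\hat0$ only in having one annular block, with one foot, whose ring is parallel to a ring of $Y$.
Both $\red(U)$ and $\red(U\cup Y)$ lie in Reading's lattice, and their images under $\perm$ differ by $(1,\br{\partial Y})$.
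\end{remark}

\subsection{Isomorphisms}\label{isom sec}
We can now state the main result.

\begin{theorem}\label{isom}
For every marked orbifold, $\perm$ is an isomorphism from $\NC$ to the interval $[1,c]_{T\cup L\cup P}$ in $G$, and it takes $\rank$ to word length.
In particular, this interval is a graded lattice of rank $N=n-\chi(S^\circ)$.
\end{theorem}

Call a noncrossing partition \newword{tame} if it has no rings and each block with exactly one foot is a disk, possibly containing orbifold points.
In genus zero, the second condition follows from the first.

\begin{theorem}\label{isom T}
Suppose that $n\ge2$ or that $S$ has genus zero.
\begin{enumerate}[\quad\rm\bf1.]
\item
The elements of $[1,c]_T$ are the elements $\perm(U)$ such that $U$ and $\Krew(U)$ are both tame.
\item
For two such partitions, $\perm(U)\le_T\perm(V)$ if and only if $U\le V$ and $V/U$ is tame.
\item
In genus zero, $[1,c]_T$ is isomorphic to the subposet of $\NC$ induced by the partitions without rings.
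\end{enumerate}
\end{theorem}

The hypothesis of Theorem~\ref{isom T} is necessary for the statement to make sense.
If $n=1$ and the genus is positive, then every reflection is trivial in $\pi_1(S)$ but $c$ is not, so $c$ is not a product of reflections.
By Example~\ref{annulus ex} and Remark~\ref{compare}, the two theorems contain the isomorphisms of~\cite{BR} for the annulus and for the disk with two orbifold points.

\begin{example}\label{torus ex}
Let $S$ be a torus with one boundary circle and two marked points, and let $U$ be a disk that joins the two feet and runs parallel to $\partial S$.
Then $\perm(U)$ is a reflection, and $\Krew(U)$ has a block of genus one with a single foot.
This reflection lies in $[1,c]_R$ but not in $[1,c]_T$.
\end{example}

The proofs rest on three propositions.
The first is immediate from what we have done.

\begin{proposition}\label{injective}
Distinct noncrossing partitions have distinct images under $\perm$.
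\end{proposition}
\begin{proof}
By Lemma~\ref{isotopy}, the $W$-coordinate of $\perm(U)$ determines the geodesic arcs in the frontier.
The closed geodesics in the frontier correspond to the summands of $\Lambda$ in which $\rings(U)$ is nonzero.
A standard region is determined by its frontier.
\end{proof}

The other two propositions pass between words and surfaces.
A \newword{pattern} is a sequence of $k$ symbols, each of which is a pair of distinct marked points, a single marked point, or the symbol~$*$.
To build its \newword{band surface}, start with an oriented disk $D_i$ for each $i\in M$, with a copy of the standard foot at $i$ in its boundary.
Along the rest of $\partial D_i$, choose disjoint intervals, called slots, numbered $1,\ldots,k$ in the direction of the orientation.
Then treat the $j$th symbol as follows, making all attachments compatibly with the orientations.
\begin{itemize}
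\item For a pair $\{i,i'\}$, attach a band joining slot $j$ of $D_i$ to slot $j$ of $D_{i'}$.
\item For a single point $i$, attach a band with both of its ends in slot $j$ of $D_i$.
\item For $*$, add a disjoint sphere with three holes.
\end{itemize}
The band surface has Euler characteristic $n-k$.
A boundary circle is \newword{free} if it contains no foot.

Let $f$ be a map from the band surface to $X$ that is the identity on the feet.
Extend the core of each band through the disks to the marked points, orienting the band of a single point from its first end to its second.
Its image is a path $q$ or a loop $\gamma$ in $\Pi$, and we assign $w_j=\tau(q)$ or $w_j=\lambda(\gamma)$ to the $j$th symbol accordingly.
For $*$ we put $w_j=1$.
Every choice of the paths $q$ and loops $\gamma$ is realized by some~$f$.

\begin{lemma}\label{bands}
The boundary arc leaving the foot at $i$ is mapped to a path in the class $(w_1\cdots w_k)_i$.
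There are three free circles for each $*$, there is one free circle, mapped to a conjugate of $\gamma^{-1}$, for each single-point symbol, and there are no others.
\end{lemma}
\begin{proof}
Follow the boundary from the foot.
Suppose that we reach the start of slot $j$ in a disk involved in the $j$th symbol.
We then traverse one side of the band, reading the corresponding entry of $w_j$, and arrive at the end of slot $j$ in the disk where that entry ends.
After slot $k$ we reach a foot.
Since each $w_j$ permutes $M$, these $n$ arcs pass every slot of every disk.
Apart from the feet, they miss only the inner sides of the single-point bands and the boundaries of the three-holed spheres.
\end{proof}

\begin{proposition}\label{factor}
For $U\in\NC$, the element $\perm(U)$ is a product of $\rank(U)$ elements of $R$.
If $U$ is tame, then they can all be taken in $T$.
\end{proposition}
\begin{proof}
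Remove small disks around the orbifold points in $U$.
Cut each block with no foot along a pants decomposition.
Cut each block with one foot and genus $g$ along $g$ disjoint rings, leaving it connected and of genus zero.
Here cutting means removing a thin open annulus.
The resulting surface $U'$ has $\chi(U')=\chi(U^\circ)$.
It has the same frontier arcs as $U$, and its boundary rings sum to $\rings(U)$.

We claim that $U'$ is homeomorphic to a band surface, respecting orientations and feet.
Each component with no foot is accounted for by a symbol~$*$.
Consider a component $E$ of genus $g$ with $a\ge1$ feet lying on $b$ boundary circles, and with $e$ other boundary circles.
Either $a\ge2$ or $g=0$.
Following $\partial E$ permutes the feet in $b$ cycles, and we write this permutation as a product of $a-b$ transpositions.
Append $b-1$ pairs of equal transpositions that connect the cycles, then $g$ more pairs of equal transpositions, and then $e$ single-point symbols.
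On the $a$ disks concerned, these symbols build a connected surface of Euler characteristic $2-2g-b-e$.
By Lemma~\ref{bands}, it has $e$ free circles and its feet are arranged as in $E$.
The classification of surfaces identifies it with $E$.
Concatenating the patterns of all components proves the claim.

The pattern has $n-\chi(U')=\rank(U)$ symbols.
Take $f$ to be the homeomorphism onto $U'$, so that each free circle goes to a ring or a meridian.
Let $z_j\in\Lambda$ be the sum of the rings among the free circles of the $j$th symbol.
Then $(w_j,z_j)\in R$, and the product of these elements is $\perm(U)$ by Lemma~\ref{bands}.
If $U$ is tame, then no cuts were made and every free circle goes to a meridian, so every factor is a reflection.
\end{proof}

The third proposition is the main step.
The paths and rings in a word for $c$ may cross one another arbitrarily, and we must show that in a shortest word they fit together into nested subsurfaces.

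\begin{proposition}\label{rigid}
Suppose $c=x_1\cdots x_k$ with each $x_j\in R$.
Then $k\ge N$.
If $k=N$, then there is a chain $U_0\le\cdots\le U_N$ in $\NC$ with $\perm(U_j)=x_1\cdots x_j$ for all $j$.
Furthermore, $U_j$ is tame whenever $x_1,\ldots,x_j\in T$.
\end{proposition}
\begin{proof}
\emph{The surface of the word.}
Make a pattern with a pair for each letter $\tau(q)$, a single point for each other letter in $T\cup L$, and $*$ for each letter in $P$.
Choose a map $f$ from its band surface to $X$ that realizes the paths and loops in the letters.
For a letter $(1,\pm\br{\partial Y})$, map the three-holed sphere homeomorphically onto $Y\cap S_0$, preserving or reversing orientation according to the sign.
Each free circle is mapped to a conjugate of a ring or of a power of a meridian.
Call the circles of the second kind \newword{spots}.
After a homotopy, each spot is mapped into its meridian.

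The classes of the other free circles sum to the $\Lambda$-coordinate of $c$, which is zero.
By the description of $\Lambda$ as a direct sum, these circles can be matched in pairs with mutually inverse conjugacy classes.
Join each pair by an annulus, compatibly with the orientations, and extend $f$ over the annulus by a free homotopy.
By Lemma~\ref{bands}, the boundary arc leaving the foot at $i$ represents $c_i$.
Glue a bigon along this arc, and extend $f$ so that the other side of the bigon is mapped homeomorphically to the corresponding gap between feet in $\partial S$.

We now have a compact oriented surface $\Sigma$ with $\chi(\Sigma)=n-k$ and a map $f:(\Sigma,\partial\Sigma)\to(X,\partial S_0)$.
The boundary of $\Sigma$ consists of the spots and an \emph{outer boundary}, which $f$ maps onto $\partial S$ by an orientation-preserving homeomorphism.

\smallskip
\emph{The lower bound.}
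Let $\Sigma'$ be a component of $\Sigma$ containing a foot.
Let $X'\to X$ be the cover corresponding to $f_*\pi_1(\Sigma')$, and let $f':\Sigma'\to X'$ be the lift of $f$.
The preimage $S_0'$ of $S_0$ is a connected surface, and $X'$ is obtained from it by attaching $2$-cells over the meridians.
Hence, in $H_2(X',\partial S'_0)$,
\begin{equation}\label{degree}
f'_*[\Sigma']=d\,[S'_0]+(\text{an integer combination of these $2$-cells}),
\end{equation}
where the first term is absent if $S'_0$ is not compact.

Take boundaries in \eqref{degree} and look at the circles over $\partial S$.
On the right, each has coefficient $d$.
On the left, those in the image of the outer boundary of $\Sigma'$ have coefficient $1$ and the others have coefficient $0$.
Thus $S_0'$ is compact, $d=1$, and $f'$ maps the outer boundary of $\Sigma'$ onto the entire preimage of $\partial S$.
Since $f$ is injective on the outer boundary, the cover has degree one and $\Sigma'$ contains the whole outer boundary.
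In particular, $\pi_1(\Sigma')\to\Gamma$ is surjective.
Next look at the coefficient of $\mu_p$.
The degrees of the spots of $\Sigma'$ over $\mu_p$ sum to $1$ modulo $m_p$, or exactly to $1$ if $m_p=\infty$.
So $\Sigma'$ has at least one spot over each meridian.

Cap the spots of $\Sigma'$ with disks to obtain $\widehat\Sigma$.
The free group $\pi_1(\widehat\Sigma)$ surjects onto the free group $\pi_1(S)$, so $\chi(\widehat\Sigma)\le\chi(S)$.
Any other component of $\Sigma$ is glued from three-holed spheres and has negative Euler characteristic.
Therefore
\begin{equation}\label{euler}
n-k=\chi(\Sigma)\le\chi(\Sigma')\le\chi(\widehat\Sigma)-|O|\le\chi(S)-|O|=n-N.
\end{equation}

\smallskip
\emph{The case of equality.}
If $k=N$, then \eqref{euler} shows that $\Sigma$ is connected, has exactly one spot over each meridian, and has the same genus as $S$.
Choose an orientation-preserving homeomorphism $h_0:\Sigma\to S_0$ that agrees with $f$ on the outer boundary and takes the spot over $\mu_p$ to $\mu_p$.
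The map $f\circ h_0^{-1}:S_0\to X$ is the identity on $\partial S$ and sends $\mu_p$ to a power of $\mu_p$ that equals $\mu_p$ in $\Gamma$.
It therefore induces an endomorphism of $\Pi$ that satisfies the hypotheses of Corollary~\ref{DN groupoid}.
Extend $h_0$ over the caps and compose it with the homeomorphism from that corollary.
The result is a homeomorphism $h:\widehat\Sigma\to S$, which we may take to be piecewise smooth, such that each cap contains the preimage of one orbifold point and such that $h$ and $f$ give the same element of $\Pi$ on every path in $\Sigma$ between marked points.
They then also give the same conjugacy class on every closed curve in $\Sigma$.

The band surface of the first $j$ symbols, with its spots capped, is a subsurface of~$\widehat\Sigma$.
Let $V_j$ be its image under $h$.
These are nested standard regions.
By Lemma~\ref{isotopy} their frontier circles are rings, and by Lemma~\ref{bands} we have $\perm(V_j)=x_1\cdots x_j$.
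Lemma~\ref{red} shows that the partitions $U_j=\red(V_j)$ form the required chain.

If $x_1,\ldots,x_j\in T$, then $V_j$ has no frontier circles, so it is isotopic to $U_j$.
A block with one foot is then a disk $D_i$ with some capped single-point bands, and is thus a disk.
Hence $U_j$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isom}]
Propositions~\ref{factor} and~\ref{rigid} give $\ell_R(c)=N$.
If $U\le V$, then by Proposition~\ref{difference},
\begin{equation}\label{three}
c=\perm(U)\,\perm(V/U)\,\perm(\Krew(V)),
\end{equation}
and the three ranks sum to $N$.
By Proposition~\ref{factor}, each factor has length at most the corresponding rank, so each has length equal to that rank.
Thus $\perm(U)\le_R\perm(V)\le_Rc$.

Conversely, if $u\le_Rv\le_Rc$, then $u$ and $v$ are given by nested prefixes of a word for $c$ of length $N$.
Proposition~\ref{rigid} provides $U\le V$ with $\perm(U)=u$ and $\perm(V)=v$.
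With Proposition~\ref{injective}, this shows that $\perm$ is an isomorphism onto $[1,c]_R$.
The interval is a lattice by Proposition~\ref{lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isom T}]
For $U\in\NC$, we claim that $\perm(U)$ is a product of $\rank(U)$ reflections if and only if $U$ is tame.
One direction is Proposition~\ref{factor}.
For the other, append a shortest $R$-word for $\perm(\Krew(U))$ and apply Propositions~\ref{rigid} and~\ref{injective}.

The hypothesis of the theorem says that $\hat1$ is tame, so $\ell_T(c)=\ell_R(c)$.
Since $\ell_T\ge\ell_R$, we have $u\le_Tv\le_Tc$ if and only if $u\le_Rv\le_Rc$ and the two lengths agree on each of $u$, $u^{-1}v$ and $v^{-1}c$.
By Theorem~\ref{isom} and the claim, this means that $u=\perm(U)$ and $v=\perm(V)$ with $U\le V$, and that the three partitions in \eqref{three} are tame.
The first two assertions follow.
If $U$ and $V$ have no rings, then neither do $V/U$ and $\Krew(V)$, and this gives the third.
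\end{proof}

\subsection{Complements and subintervals}
For $u\le_Rv$, the map $x\mapsto u^{-1}x$ is an isomorphism from $[u,v]_R$ to $[1,u^{-1}v]_R$.
Because $R$ is closed under conjugation, $x\mapsto x^{-1}v$ is an anti-automorphism of $[1,v]_R$.
Theorem~\ref{isom} therefore has the following consequence.

\begin{corollary}
The map $\Krew$ is an anti-automorphism of $\NC$, and it corresponds under $\perm$ to $x\mapsto x^{-1}c$.
Every interval $[U,V]$ in $\NC$ is self-dual and is isomorphic to $[\hat0,V/U]$.
\end{corollary}

\section{Surface braid groups}\label{braid sec}

\subsection{The interval group and the Abel--Jacobi kernel}
Let $\G$ be the interval group of $[1,c]_R$.
By Theorem~\ref{isom}, it has generators $\underline U$ for $U\in\NC$ and relations $\underline U\cdot\underline{V/U}=\underline V$ for $U\le V$.
In particular, it does not depend on the orders~$m_p$.
By Proposition~\ref{difference}, there is a homomorphism
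\[\beta:\G\to B,\qquad\beta(\underline U)=\braid(U).\]
The strands of a braid add up to a $1$-cycle in $S$.
This defines the \newword{Abel--Jacobi map} $B\to H_1(S)$, whose kernel we call $K$.
(The braids avoid $O$, but the homology is that of $S$.)

\begin{theorem}\label{embed}
For every marked orbifold, the following hold.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{is garside}
The group $\G$ is quasi-Garside, with lattice of simple elements $\NC$.
\item\label{section}
There is a homomorphism $\sigma:K\to\G$ such that $\beta\circ\sigma$ is the identity on $K$.
In particular, $K$ embeds in $\G$.
\item\label{natural}
If $U\in\NC$ has no rings, then $\braid(U)\in K$ and $\sigma(\braid(U))=\underline U$.
\end{enumerate}
\end{theorem}

For the annulus, $K$ is the Artin group of type $\widetilde A_{n-1}$ (see~\cite{Allcock}), and we obtain a new proof that it embeds in the interval group of $[1,c]_{T\cup L}$; compare \cite{BR,McSul}.
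When $O$ is empty and $n\ge2$, the group $K$ is the \emph{braid twist group}, generated by all half twists \cite[Lemma~5.7]{BMQS}.
With $O$ as a set of punctures, the kernels $K$ include the fundamental groups of the moduli spaces of framed quadratic differentials studied in~\cite{Qiu}.

Our definitions require at least one strand for each boundary component.
Adding a stationary strand near $\partial S$ is injective and commutes with the Abel--Jacobi map, so this restriction disappears from the following consequence of Theorem~\ref{embed}.

\begin{corollary}\label{all n}
For every compact connected oriented surface with nonempty boundary, every finite set of punctures, and every number of strands, the kernel of the Abel--Jacobi map embeds in a quasi-Garside group whose lattice of simple elements has finite rank.
\end{corollary}

To prove Theorem~\ref{embed}, we realize $K$ as the fundamental group of a space of circle-valued functions.
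The parts of $S$ between level sets of such a function give elements of $\G$, and these are the transition functions of a covering space whose monodromy is $\sigma$.

\subsection{Angle functions}
Let $C$ be the space of $n$-element subsets of the interior of $S^\circ$.
Its inclusion into the space used to define $B$ is a homotopy equivalence.
For $Z\in C$, let $S_Z$ be the compact surface obtained from $S$ by replacing each point of $Z$ with its circle of tangent directions.
An \newword{angle function} with \newword{poles} $Z$ is a smooth map $\theta:S_Z\to\R/\Z$ that equals $\vartheta$ on $\partial S$ and restricts on each new circle to a diffeomorphism, increasing counterclockwise around the pole.
Such functions exist for every $Z$ because $\vartheta$ has degree $n$.

Let $\A$ be the space of all angle functions.
The map $\A\to C$ recording the poles is a fiber bundle.
Its fibers have the $C^\infty$ topology, and it is trivialized locally by diffeomorphisms of $S$ that move the poles.

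\begin{lemma}\label{pi1}
For each $\theta_0\in\A$, the map $\A\to C$ takes $\pi_1(\A,\theta_0)$ isomorphically onto the kernel of the Abel--Jacobi map $\pi_1(C)\to H_1(S)$.
\end{lemma}
\begin{proof}
Suppose $\theta$ and $\theta'$ have the same poles $Z$.
For each path $\alpha$ in $S\setminus Z$ with both ends on $\partial S$, the number $\int_\alpha d\theta'-\int_\alpha d\theta$ is an integer.
These integers all vanish exactly when $\theta'=\theta+u$ for a real-valued function $u$ vanishing on $\partial S$.
In that case $\theta+ru$ is an angle function for all $r\in[0,1]$.
Thus the components of a fiber are convex, and the integrals distinguish them.
By the homotopy exact sequence, $\pi_1(\A,\theta_0)$ maps isomorphically onto the group of loops in $C$ that preserve the component of $\theta_0$ in its fiber.

Follow a path in $\A$ over a loop $b$ in $C$ whose strands are transverse to $\alpha$.
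The integral along $\alpha$ is constant except when a pole crosses $\alpha$, at which moment it changes by $\pm1$ according to the direction of crossing.
Up to sign, the total change is the intersection number of $\alpha$ with the class of $b$ in $H_1(S)$.
The paths $\alpha$ generate $H_1(S,\partial S)$, so by Lefschetz duality all of these numbers vanish exactly when that class is zero.
\end{proof}

Call $t\in\R$ \newword{regular} for $\theta$ if, modulo $1$, it is a regular value of $\theta$ and is not the value at an orbifold point.
Regularity is an open condition on $(\theta,t)$, and for each $\theta$ the regular numbers are dense.
Orient a regular level set so that $\theta$ increases to its left.
It leaves each pole once and arrives at each point of $M_t$, so it consists of $n$ disjoint arcs from $Z$ to $M_t$ together with some circles.
Let $\nu_t$ be the path of subsets from $M$ to $Z$ that follows $\kappa_t$ and then runs backward along these arcs.
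Let $\zeta_t\in\Lambda$ be the sum of the rings in the level set.

If $s<t<s+1$ are regular, then the image $U_{t,s}$ of $\theta^{-1}([s,t])$ in $S$ is a region over $[s,t]$, with a corner at each pole.
Its frontier consists of the level set at $s$ and the reverse of the level set at $t$.
Hence
\begin{equation}\label{sector}
\braid(U_{t,s})=\nu_t\nu_s^{-1}
\qquad\text{and}\qquad
\rings(U_{t,s})=\zeta_s-\zeta_t.
\end{equation}

\begin{lemma}\label{cocycle}
There are elements $\delta_\theta(t,s)\in\G$, defined whenever $s$ and $t$ are regular for $\theta$, with the following properties.
\begin{enumerate}[\quad\rm\bf1.]
\item $\delta_\theta(t,s)=\underline{\red(U_{t,s})}$ if $s<t<s+1$.
\item $\delta_\theta(t,s)\,\delta_\theta(s,r)=\delta_\theta(t,r)$.
\item $\beta(\delta_\theta(t,s))=\nu_t\nu_s^{-1}$.
\item $\delta_\theta(t,s)$ is a locally constant function of $(\theta,t,s)$.
\end{enumerate}
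\end{lemma}
\begin{proof}
Take the first assertion as a definition, and suppose that $r<s<t<r+1$ are regular.
By \eqref{sector}, $\perm(U_{t,r})=\perm(U_{t,s})\perm(U_{s,r})$.
The three level sets meet only at the poles, so we may erase the trivial circles from all three regions at once.
After this, $U_{t,r}$ is still the union of the other two regions, and they intersect in $n$ arcs and some circles.
Thus their ranks add, and by Lemma~\ref{red} the same is true after reduction.
By Theorem~\ref{isom}, the second assertion for these $r,s,t$ is a defining relation of $\G$.

For arbitrary regular $s<t$, subdivide $[s,t]$ at regular numbers into intervals of length less than $1$, and multiply the corresponding elements in decreasing order.
Any two subdivisions have a common refinement, so the product is well defined.
Put $\delta_\theta(s,t)=\delta_\theta(t,s)^{-1}$ and $\delta_\theta(t,t)=1$.
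The second assertion now holds in general, and the third follows from \eqref{sector}.
Regular level sets move by isotopy under small changes of the function and the level.
This gives the fourth assertion for $s<t<s+1$, and the second assertion extends it to all $s$ and $t$.
\end{proof}

Call a pair $(\theta,t)$ \newword{clean} if $t$ is regular for $\theta$ and its level set contains no circles.

\begin{lemma}\label{clean}\quad
\begin{enumerate}[\quad\rm\bf1.]
\item
If $U\in\NC$ has no rings, then there is an angle function $\theta$ such that $(\theta,0)$ and $(\theta,\frac12)$ are clean and $U_{1/2,0}=U$.
\item
The space of clean pairs is path connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Put a pole in the middle of each frontier arc of $U$.
Define $\theta$ first near the frontier and near $\partial S_Z$.
We require it to equal $\vartheta$ on $\partial S$, to be the normalized polar angle near each pole, and to equal $\frac12$ on the first half of each arc and $0$ on the second half, with nonzero differential there.
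Off the frontier, it is to take values in $(0,\frac12)$ inside $U$ and in $(\frac12,1)$ outside $U$.
A partition of unity extends $\theta$ over each side with values in the same open interval.
This proves the first assertion.

Now let $(\theta,t)$ be clean.
Choose diffeomorphisms $\phi_r$ that rotate a thin collar of $\partial S$, with $\phi_0$ the identity and $\vartheta\circ\phi_r=\vartheta+r$.
The pairs $(\theta\circ\phi_r-r,\,t-r)$ are clean, so it suffices to connect two clean pairs with $t=0$.
The zero set of each is a system of $n$ disjoint arcs from the poles to $M$.
Any two such systems are related by an isotopy of $S$, as we see by shrinking the arcs toward $M$.
We may therefore assume that the two functions have the same poles and the same zero set.
Cut $S_Z$ along this set.
Both functions lift to $[0,1]$, taking the value $0$ exactly on the left sides of the cuts and $1$ exactly on the right sides, with nonzero differential there.
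Their convex combinations have the same properties, and so form a path of clean pairs.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{embed}]
Assertion~\ref{is garside} follows from Theorems~\ref{garside} and~\ref{isom}.

For $t\in\R$, let $\A_t$ be the set of angle functions for which $t$ is regular.
These sets form an open cover of $\A$.
Give $\G$ the discrete topology, write $(\theta,x)_t$ for a point of $\A_t\times\G$, and make the identifications
\[(\theta,x)_t=(\theta,\,x\,\delta_\theta(t,s))_s\qquad\text{for }\theta\in\A_t\cap\A_s.\]
By Lemma~\ref{cocycle}, the result is a principal $\G$-bundle over $\A$, with $\G$ acting on the left.
Choose a clean pair $(\theta_0,0)$, as Lemma~\ref{clean} allows, and let $\mon:\pi_1(\A,\theta_0)\to\G$ be the monodromy homomorphism at $(\theta_0,1)_0$.

To compute $\mon$ on a loop $\omega$, cut $\omega$ into paths $\omega_0,\ldots,\omega_k$ with $\omega_j$ contained in $\A_{t_j}$ and $t_0=t_k=0$.
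If $\omega_j$ begins at $\theta_j$, then
\[\mon(\omega)=\delta_{\theta_1}(t_0,t_1)\,\delta_{\theta_2}(t_1,t_2)\cdots\delta_{\theta_k}(t_{k-1},t_k).\]
Write $Z(\omega)$ for the path of poles of $\omega$, and put $\theta_{k+1}=\theta_0$.
The path $\nu_{t_j}$ varies continuously along $\omega_j$, so $\nu_{t_j}(\theta_j)^{-1}\nu_{t_j}(\theta_{j+1})$ is homotopic to $Z(\omega_j)$.
Applying $\beta$ to the product and using Lemma~\ref{cocycle}, we obtain
\[\beta(\mon(\omega))=\nu_0(\theta_0)\,Z(\omega)\,\nu_0(\theta_0)^{-1}.\]
By Lemma~\ref{pi1}, $\beta\circ\mon$ is an isomorphism from $\pi_1(\A,\theta_0)$ to $K$.
Thus $\sigma=\mon\circ(\beta\circ\mon)^{-1}$ satisfies Assertion~\ref{section}.

Suppose that $U$ has no rings, and take $\theta$ as in Lemma~\ref{clean}.
Choose paths of clean pairs from $(\theta_0,0)$ to $(\theta,\frac12)$ and from $(\theta,0)$ to $(\theta_0,0)$.
Together they project to a loop $\omega$ in $\A$.
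Along any path $(\theta_r,t_r)$ of clean pairs, the points $(\theta_r,x)_{t_r}$ with $x$ fixed form a continuous lift, because $\delta$ is locally constant and $\delta_\theta(t,t)=1$.
Hence $\mon(\omega)=\delta_\theta(\frac12,0)=\underline U$.
So $\underline U=\sigma(b)$ for some $b\in K$, and applying $\beta$ gives $b=\braid(U)$.
This is Assertion~\ref{natural}.
\end{proof}

\begin{remark}\label{sharp}
If $S$ has positive genus and $n\ge2$, then $\sigma$ does not extend to a homomorphism $B\to\G$.
Indeed, $\underline U\mapsto\rank(U)$ defines a homomorphism $\G\to\Z$.
Let $U$ be obtained from $\hat0$ by joining two blocks with a band.
Then $\braid(U)$ is a half twist, and its image under $\sigma$ has rank $1$.
In positive genus, however, a half twist has finite order in the abelianization of $B$, as the presentations in~\cite{Bellingeri} show.
Thus $K$ cannot be replaced by $B$ in Theorem~\ref{embed}.
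\end{remark}

\begin{thebibliography}{99}

\bibitem{Allcock}
D. Allcock, \emph{Braid pictures for Artin groups.}
Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{BMQS}
A. Barbieri, M. M\"oller, Y. Qiu, and J. So, \emph{Quadratic differentials as stability conditions: collapsing subsurfaces.}
arXiv:2212.08433.

\bibitem{BKMM}
J. Behrstock, B. Kleiner, Y. Minsky, and L. Mosher, \emph{Geometry and rigidity of mapping class groups.}
Geom. Topol. \textbf{16} (2012).

\bibitem{Bellingeri}
P. Bellingeri, \emph{On presentations of surface braid groups.}
J. Algebra \textbf{274} (2004).

\bibitem{Bessis}
D. Bessis, \emph{The dual braid monoid.}
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003).

\bibitem{BessisFree}
D. Bessis, \emph{A dual braid monoid for the free group.}
J. Algebra \textbf{302} (2006).

\bibitem{Biane}
P. Biane, \emph{Some properties of crossings and partitions.}
Discrete Math. \textbf{175} (1997).

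\bibitem{BR}
L. G. Brestensky and N. Reading, \emph{Noncrossing partitions of an annulus.}
arXiv:2212.14151.

\bibitem{CHS}
W. Chang, F. Haiden, and S. Schroll, \emph{Braid group actions on branched coverings and full exceptional sequences.}
arXiv:2301.04398.

\bibitem{CS}
W. Chang and S. Schroll, \emph{Exceptional sequences in the derived category of a gentle algebra.}
arXiv:2205.15830.

\bibitem{Culler}
M. Culler, \emph{Using surfaces to solve equations in free groups.}
Topology \textbf{20} (1981).

\bibitem{DM}
M. Dougherty and J. McCammond, \emph{Geometric combinatorics of polynomials I: The case of a single polynomial.}
J. Algebra \textbf{607} (2022).

\bibitem{FM}
B. Farb and D. Margalit, \emph{A primer on mapping class groups.}
Princeton University Press, 2012.

\bibitem{MH}
C. Maclachlan and W. J. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces.}
Proc. London Math. Soc. (3) \textbf{30} (1975).

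\bibitem{Marden}
A. Marden, \emph{Isomorphisms between Fuchsian groups.}
In Advances in complex function theory, Lecture Notes in Math. \textbf{505}, Springer, 1976.

\bibitem{McSul}
J. McCammond and R. Sulway, \emph{Artin groups of Euclidean type.}
Invent. Math. \textbf{210} (2017).

\bibitem{Qiu}
Y. Qiu, \emph{Moduli spaces of quadratic differentials: Abel--Jacobi map and deformation.}
arXiv:2403.10265.

\bibitem{QZ}
Y. Qiu and Y. Zhou, \emph{Finite presentations for spherical/braid twist groups from decorated marked surfaces.}
arXiv:1703.10053.

\bibitem{surfnc}
N. Reading, \emph{Noncrossing partitions of a marked surface.}
arXiv:2212.13799.

\bibitem{affncD}
N. Reading, \emph{Symmetric noncrossing partitions of an annulus with double points.}
arXiv:2312.17331.

\end{thebibliography}

\end{document}
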